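\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cov}{\mathrm{Cov}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{On the convergence of the maxent distribution under polynomial moment constraints in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximum entropy (maxent) distribution fitted to the moments of a strongly log--concave density on $\R^n$ is shown to converge to that density uniformly in $n$, when errors are measured per coordinate. An explicit bound is obtained for the cross--entropy, and its dependence on the degree of the moments is shown to be optimal up to logarithms. A rigidity theorem is then proved: every distribution with the same low--degree moments and nearly the same entropy is close to the true one in Wasserstein distance, with a degree that does not depend on $n$. It follows that all isotropic log--concave distributions can be approximated, in Wasserstein distance and in entropy, by maxent distributions of bounded degree. An example shows that convexity cannot be replaced by concentration of measure.
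\end{abstract}

\section{Introduction}

Suppose that a prior is needed for a signal with many coordinates, and that only some of its moments have been measured. The maxent principle selects one of the distributions that agree with the measurements. Ishwar and Moulin \cite{IM} gave conditions on the measurement functions under which this selection exists on an unbounded domain and has an exponential form. Once the maxent prior is known to exist, one wants to know whether it resembles the distribution that produced the data, and how many moments this takes. For a signal such as an image, the answer is useful only if it does not deteriorate with the dimension $n$.

There is reason to doubt that such an answer exists. The moments of degree at most $2k$ of any distribution are shared by a distribution with $O(n^{2k})$ atoms, which is far from every nondegenerate density when $n$ is large. Weak convergence arguments based on the moment problem therefore say nothing uniform in $n$. If the maxent distribution is accurate, the reason must be that its entropy is large.

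We show that large entropy is enough whenever the true density is strongly log--concave. This class contains the Gaussians restricted to convex sets and the posteriors formed from a Gaussian prior and a log--concave likelihood. It also contains every maxent density of \cite{IM} with convex support, convex measurement functions, and a positive multiplier on the energy. We first prove that the moments of bounded degree determine the entropy per coordinate. We then prove our main result, which says that these moments and the entropy together determine the distribution.

The classical convergence results for the maxent method are due to Mead and Papanicolaou \cite{MP}, Borwein and Lewis \cite{BL}, and, with rates, Barron and Sheu \cite{BS}. They treat a fixed bounded domain, whereas we need bounds that are uniform over all dimensions. For degree two such a bound is known. An isotropic log--concave density is within $Cn$ nats of the Gaussian; Bobkov and Madiman \cite{BM} showed that this is equivalent to the hyperplane conjecture, which was proved by Klartag and Lehec \cite{KL}. There the error per coordinate is bounded, while ours tends to zero. The rigidity theorem resembles Ornstein's notion of a finitely determined process \cite{Or}, in which short blocks and the entropy rate determine a stationary process. We assume neither stationarity nor locality.

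Two earlier ideas lead to the entropy bound. Alghamdi and Calmon \cite{AC} inserted polynomial estimators into the I--MMSE formula \cite{GSV} and recovered the entropy of a fixed distribution from its moments. A dimension--free theorem on polynomial approximation under strongly log--concave measures, announced by Bizeul and Klartag, is proved in \cite{Jack}; see also \cite{Score}. Theorem~\ref{thm:rate} combines the two. Rigidity needs a further argument, because the competing distribution has no convexity and a polynomial that approximates a function under one distribution may fail to do so under another. We compare the two distributions through the Wiener chaos expansions of their innovation processes. The tool that permits this is an approximation theorem for matrix--valued functions in which the approximants act boundedly on other polynomials (Proposition~\ref{prop:mult}).

Section~\ref{sec:back} sets up the problem, and Section~\ref{sec:main} states the results. The proofs, and the known facts on which they rest, are in the appendices.

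\section{Background and problem statement}\label{sec:back}

{\bf Notation:} For probability density functions (pdfs) $f,g$ on $\R^n$, we write $h(f)=-\int f\ln f$ for the differential entropy, $D(f\|g)$ for the cross--entropy (Kullback--Leibler divergence), and $J(f)=\int|\nabla f|^2/f$ for the Fisher information. The Wasserstein distance is given by $W_2^2(f,g)=\inf\E|X-X'|^2$, the infimum being over couplings of $X\sim f$ and $X'\sim g$. The symbol $|\cdot|$ is the Euclidean norm of a vector and the Hilbert--Schmidt norm of a matrix or tensor. The operator norm is $|\cdot|_{\op}$, and $\|\xi\|=(\E|\xi|^2)^{1/2}$. The letter $\cH$ denotes a Euclidean space of arbitrary finite dimension, and $Z$ a standard Gaussian vector independent of the other variables present. Unless stated otherwise, $c$ and $C$ are positive universal constants whose values may change.

\begin{definition}[Strong log--concavity]
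A pdf $f=e^{-V}$, with $V:\R^n\to(-\infty,+\infty]$, is $\alpha$--strongly log--concave if $V(x)-\alpha|x|^2/2$ is convex. It is isotropic if it has mean zero and covariance $I$. For $0<\alpha\le1$, the set of isotropic $\alpha$--strongly log--concave pdfs on $\R^n$ is denoted by $\cF_n(\alpha)$.
\end{definition}

Isotropy only fixes the units. If $f$ is $a$--strongly log--concave with covariance at least $bI$, then an affine image of $f$ lies in $\cF_n(ab)$. No smoothness is assumed.

\begin{definition}[Moment consistency]
Let $k\ge1$. A pdf $g$ is $k$--consistent with $f$ if the two have the same finite moments of total degree at most $2k$. We put
\[
\Omega_k(f):=\big\{g:\ g\mbox{ is $k$--consistent with }f,\quad \E_g|X|^{2k+2}\le\E_f|X|^{2k+2}\big\}.
\]
\end{definition}

The last inequality is a stabilizing constraint in the sense of \cite{IM}. Its only purpose is to ensure that the maximum is attained. The following consequence of \cite{IM} is checked in Appendix~\ref{app:pre}.

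\begin{proposition}[The maxent distribution]\label{prop:exist}
Let $f$ be log--concave. Then $\Omega_k(f)$ contains a unique pdf $\pi_k$ of maximum entropy. It has the form $e^{-p}$ for a polynomial $p$ of degree at most $2k+2$, and
\begin{equation}\label{eq:pyth}
D(f\|\pi_k)\le h(\pi_k)-h(f).
\end{equation}
\end{proposition}

The quantity $D(f\|\pi_k)/n$ is the excess rate per coordinate of a code designed for the maxent prior. The quantity $W_2^2(f,\pi_k)/n$ is the least mean squared error per coordinate between a true signal and one drawn from that prior. The problem is to decide whether these tend to zero as $k\to\infty$, uniformly in $n$ and $f$.

\section{Convergence and rigidity of the maxent distribution}\label{sec:main}

The first theorem, proved in Appendix~\ref{app:rate}, bounds the entropy of all moment--consistent distributions.

\begin{theorem}[Moments determine the entropy]\label{thm:rate}
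Let $g$ be $k$--consistent with $f$.
\begin{itemize}
\item[(i)] If $f$ is $\alpha$--strongly log--concave and $J(f)<\infty$, then
\[
h(g)-h(f)\le\frac{J(f)/\alpha-n}{2(k+1)}.
\]
\item[(ii)] If $f\in\cF_n(\alpha)$, then $h(g)-h(f)\le Cn(\alpha k)^{-c}$.
\end{itemize}
By \eqref{eq:pyth}, the same bounds hold for $D(f\|\pi_k)$.
\end{theorem}

A bound $D(f\|\pi_k)\le\epsilon n$ says only that $\pi_k$ gives probability about $e^{-\epsilon n}$ or more to the signals typical of $f$. It leaves open the possibility that almost all the mass of $\pi_k$ lies elsewhere. The main theorem, proved in Appendix~\ref{app:rigid}, excludes this.

\begin{theorem}[Moments and entropy determine the distribution]\label{thm:rigid}
For every $\alpha\in(0,1]$ and $\epsilon>0$ there are $k\ge1$ and $\delta>0$ with the following property. For every $n$ and every $f\in\cF_n(\alpha)$, if a pdf $g$ satisfies
\begin{itemize}
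\item[(i)] $g$ is $k$--consistent with $f$, and
\item[(ii)] $h(g)\ge h(f)-\delta n$,
\end{itemize}
then $W_2^2(f,g)\le\epsilon n$.
\end{theorem}

Since $f\in\Omega_k(f)$, the pdf $\pi_k$ satisfies (ii) with $\delta=0$. This answers the question of Section~\ref{sec:back} for $\cF_n(\alpha)$.

\begin{corollary}[Dimension--free convergence]\label{cor:conv}
For every $\alpha\in(0,1]$,
\[
\lim_{k\to\infty}\ \sup_{n\ge1}\ \sup_{f\in\cF_n(\alpha)}\ \frac{D(f\|\pi_k)+W_2^2(f,\pi_k)}{n}=0.
\]
\end{corollary}

\begin{remark}
Thus polynomially many measurements, chosen without knowledge of $f$, suffice for any fixed accuracy. The maxent prior also predicts quantities that were never measured: for every $1$--Lipschitz $\phi$, the expectations of $\phi/\sqrt n$ under $f$ and $\pi_k$ differ by at most $W_2(f,\pi_k)/\sqrt n$.
\end{remark}

\begin{remark}
If in addition $\nabla^2V\le\beta I$, the cross--entropy is small in the other direction as well. Indeed, $\E_f|\nabla V|^2\le\beta n$, so Taylor's formula gives
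\begin{equation}\label{eq:taylor}
|\E_gV-\E_fV|\le\sqrt{\beta n}\,W_2(f,g)+\tfrac\beta2W_2^2(f,g),
\end{equation}
and $D(g\|f)=\E_gV-\E_fV+h(f)-h(g)$.
\end{remark}

The next theorem, proved in Appendix~\ref{app:all}, requires no strong convexity. In particular, it applies to the uniform distribution on any isotropic convex body.

\begin{theorem}[Approximation of all log--concave distributions]\label{thm:all}
For every $\epsilon>0$ there is a $k$ with the following property. For every $n$ and every isotropic log--concave pdf $f$ on $\R^n$, there is a maxent pdf $\pi=e^{-p}$, with $p$ a polynomial of degree at most $2k+2$, such that
\[
W_2^2(f,\pi)\le\epsilon n\qquad\mbox{and}\qquad|h(\pi)-h(f)|\le\epsilon n.
\]
\end{theorem}

We conclude with two propositions, proved in Appendix~\ref{app:ex}, which show the limits of Theorem~\ref{thm:rate}.

\begin{proposition}[Sharpness of the rate]\label{prop:sharp}
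For every sufficiently large $k$ and every $n$, there are a $1$--strongly log--concave pdf $f$ with $n<J(f)<\infty$ and a $k$--consistent pdf $g$ such that
\[
h(g)-h(f)\ge c\,\frac{J(f)-n}{k\ln^4k}.
\]
For the product $f$ of $n$ two--sided exponential pdfs, there is a $k$--consistent $g$ with $h(g)-h(f)\ge cn/\ln^4k$.
\end{proposition}

\begin{proposition}[Concentration does not suffice]\label{prop:counter}
For every $k$ there are an $n$ and a pdf $f$ on $\R^n$ with the following properties. It is a $C$--Lipschitz image of a standard Gaussian, its covariance is at least $I/2$, and $J(f)\le Cn$. Nevertheless, some $k$--consistent $g$ has $h(g)\ge h(f)+n$.
\end{proposition}

\begin{remark}
The moments used in Theorem~\ref{thm:all} are those of a slightly smoothed and damped version of $f$. We have not determined whether the moments of $f$ itself always suffice, that is, whether Corollary~\ref{cor:conv} extends to $\alpha=0$. By Proposition~\ref{prop:sharp}, the entropy gap could then decrease at best logarithmically in $k$.
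\end{remark}

\appendices

\section{Preliminaries}\label{app:pre}

The functional inequalities below are applied to $\cH$--valued functions coordinate by coordinate.

\begin{fact}[Poincar\'e inequality; see \cite{SW}]\label{fact:poinc}
If $Y$ is $(1/\kappa)$--strongly log--concave, then $\|F(Y)-\E F(Y)\|^2\le\kappa\|\nabla F(Y)\|^2$. The parameters $\kappa$ add under convolution. By iteration,
\begin{equation}\label{eq:iter}
\|F(Y)\|^2\le\sum_{m=0}^d\kappa^m|\E\nabla^mF(Y)|^2+\kappa^{d+1}\|\nabla^{d+1}F(Y)\|^2 .
\end{equation}
\end{fact}

\begin{fact}[Polynomial approximation {\cite[Theorem~1.1]{Jack}}]\label{fact:jack}
Let $Y$ be $(1/\kappa)$--strongly log--concave and let $F$ be smooth with $\|\nabla F(Y)\|<\infty$. The orthogonal projection $P$ of $F$ onto the polynomials of degree at most $d$ satisfies
\[
\|F(Y)-P(Y)\|^2\le\frac{\kappa}{d+1}\|\nabla F(Y)\|^2 .
\]
\end{fact}

\begin{fact}[Hermite expansion; see \cite{Nu}]\label{fact:herm}
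Put $G_\sigma H(y):=\E H(y+\sqrt\sigma Z)$. For $H$ of polynomial growth,
\begin{equation}\label{eq:herm}
G_\sigma(|H|^2)=\sum_{m\ge0}\frac{\sigma^m}{m!}|\nabla^mG_\sigma H|^2 .
\end{equation}
If $Y=Y_0+\sqrt sZ$ and $P$ is a polynomial of degree at most $d$, then conditioning on $Y_0$ gives
\begin{equation}\label{eq:bern}
\frac{s^m}{m!}\|\nabla^mP(Y)\|^2\le\binom dm\|P(Y)\|^2 .
\end{equation}
\end{fact}

\begin{fact}[The Gaussian channel \cite{GSV,El,LS}]\label{fact:channel}
Let $X\sim f$ have finite variance, let $W$ be an independent Brownian motion, and put
\[
\theta_t:=tX+W_t,\qquad a_t^f(\theta):=\E[X\,|\,\theta_t=\theta],\qquad M_f(t):=\|X-a^f_t(\theta_t)\|^2 .
\]
Let $f_T$ be the pdf of $X+Z/\sqrt T$. Then
\begin{equation}\label{eq:immse}
h(f_T)=\frac n2\ln\frac{2\pi e}T+\frac12\int_0^TM_f(t)\,dt,\qquad M_f(T)=\frac nT-\frac{J(f_T)}{T^2}.
\end{equation}
The process $\theta$ is Markov, and the innovation $B_t:=\theta_t-\int_0^ta_s^f(\theta_s)\,ds$ is a Brownian motion in the filtration of $\theta$. If $f$ is $\alpha$--strongly log--concave, then the law of $X$ given $\theta_t$ is $(t+\alpha)$--strongly log--concave, and
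\[
0\le\nabla a_t^f=\Cov(X\,|\,\theta_t)\le\frac I{t+\alpha},\qquad M_f'(t)=-\|\nabla a_t^f(\theta_t)\|^2 .
\]
In this case $\theta_t$ satisfies Facts~\ref{fact:poinc} and~\ref{fact:jack} with $\kappa=t(t+\alpha)/\alpha$.
\end{fact}

\begin{fact}[Spectral gap and entropy jump]\label{fact:kls}
Every isotropic log--concave $X$ satisfies the Poincar\'e inequality with a universal constant. This is the Kannan--Lov\'asz--Simonovits conjecture, for whose proof see \cite{BKL,BaK}. Consequently, by Ball and Nguyen \cite{BN}, if $X'$ is an independent copy of $X$,
\[
h\big((X+X')/\sqrt2\big)-h(X)\ge c\,\big(h(Z)-h(X)\big).
\]
\end{fact}

\begin{fact}[Optimal transport \cite{Ca,Co}]\label{fact:ot}
Let $f_0=e^{-V}$ with $0\le\nabla^2V\le\beta I$, and let $f_1$ be $\alpha$--strongly log--concave. The Brenier map $\Psi$ from $f_0$ to $f_1$ satisfies $0\le\nabla\Psi\le\sqrt{\beta/\alpha}\,I$, and
\[
D(f_1\|f_0)\ge\E_{f_0}\big[\mathrm{tr}\,\nabla\Psi-n-\ln\det\nabla\Psi\big].
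\]
\end{fact}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
The set $\Omega_k(f)$ is convex and contains $f$, which has finite entropy. It is closed in $\mathcal L^1$, by Fatou's lemma for the last constraint and uniform integrability for the others. The function $|x|^{2k+2}$ is stable. Existence and uniqueness follow from \cite[Section~III]{IM}, and \eqref{eq:pyth} follows from the inequality that ends \cite[Appendix~B.1]{IM}, whose proof uses only convexity of the feasible set.

The maximum entropy is a concave function of the constraint values, nondecreasing in the last one. It is finite near the values given by $f$, because the moments of the pdfs $f(1+\psi)$, with $|\psi|\le1/2$, fill a neighborhood of those values. It therefore has a supergradient there. Hence $\pi_k$ maximizes $h(g)-\E_gp$ over all pdfs with finite moments of degree $2k+2$, for some polynomial $p$ of at most that degree. The Gibbs variational principle gives $\pi_k\propto e^{-p}$.
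\end{proof}

\section{Proof of Theorem~\ref{thm:rate}}\label{app:rate}

\begin{proposition}[Effect of a small noise]\label{prop:noise}
If $X$ is isotropic and log--concave, then $h(Z)-h(X)\le Cn$, and $h(X+sZ)-h(X)\le Cns^c$ for $0<s\le1$.
\end{proposition}

\begin{proof}
Let $X$ have pdf $e^{-V}$, and let $X_i$ be independent copies of $X$. A convex combination $Y$ of the $X_i$ has $h(Y)\le\E V(Y)\le\E V(X)=h(X)$, as observed in \cite{CZ}. So for positive weights,
\begin{equation}\label{eq:cz}
h\Big(\sum_iw_iX_i\Big)\le h(X)+n\ln\sum_iw_i .
\end{equation}
With Fact~\ref{fact:kls}, this gives the first assertion. Iterating that fact gives $h(Z)-h(S)\le Cnm^{-c}$ for $S:=m^{-1/2}\sum_{i\le m}X_i$, when $m$ is a power of two.

Put $u=\sqrt s$. The data processing inequality gives $I(Z;X+uS+u^2Z)\le I(Z;S+uZ)$. Therefore
\[
h(X+sZ)\le h(X+uS+u^2Z)\le h(X+uS)+h(S+uZ)-h(S).
\]
By \eqref{eq:cz}, $h(X+uS)\le h(X)+nu\sqrt m$. The Gaussian bound gives $h(S+uZ)\le h(Z)+nu^2/2$. Now take $m\in[1/u,2/u]$.
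\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $P_t$ be the polynomial map of degree at most $k$ that minimizes $\E_f|X-P_t(\theta_t)|^2$. Put
\[
e_f(t):=\E_f|a^f_t(\theta_t)-P_t(\theta_t)|^2,\qquad e_g(t):=\E_g|a^g_t(\theta_t)-P_t(\theta_t)|^2 .
\]
After averaging over the noise, $|X-P_t(\theta_t)|^2$ is a polynomial in $X$ of degree at most $2k$. Hence $M_g+e_g=M_f+e_f$. Since $h(g)\le h(g_T)$, \eqref{eq:immse} yields
\begin{equation}\label{eq:basic}
h(g)+\frac12\int_0^Te_g\le h(f_T)+\frac12\int_0^Te_f .
\end{equation}

Let $R_t:=I/(t+\alpha)-\nabla a_t^f(\theta_t)$ and $b(t):=\E\,\mathrm{tr}R_t=n/(t+\alpha)-M_f(t)\ge0$. Fact~\ref{fact:jack}, applied to $a_t^f(\theta)-\theta/(t+\alpha)$, gives
\[
e_f(t)\le\frac{(t+\alpha)^2}{\alpha(k+1)}\|R_t\|^2 .
\]
The formula for $M_f'$ gives $b'=-2b/(t+\alpha)+\|R_t\|^2$, that is, $((t+\alpha)^2b)'=(t+\alpha)^2\|R_t\|^2$. Consequently
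\begin{equation}\label{eq:ef}
\int_0^Te_f\le\frac{(T+\alpha)^2b(T)}{\alpha(k+1)} .
\end{equation}

For (i), \eqref{eq:immse} and $J(f_T)\le J(f)$ give
\[
b(T)\le\frac{J(f)}{T^2}-\frac{n\alpha}{T(T+\alpha)},\qquad h(f_T)\le h(f)+\frac{J(f)}{2T}.
\]
Let $T\to\infty$ in \eqref{eq:basic} and \eqref{eq:ef}.

For (ii), if $\alpha k<1$ we use $h(g)\le h(Z)\le h(f)+Cn$. Otherwise take $T=T_k:=\sqrt{\alpha k}$. From $b(T)\le n/(T+\alpha)$ and Proposition~\ref{prop:noise},
\begin{equation}\label{eq:epsk}
h(f_{T_k})-h(f)+\frac12\int_0^{T_k}e_f\le Cn(\alpha k)^{-c}.
\end{equation}
Together with \eqref{eq:basic}, this proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:rigid}}\label{app:rigid}

Fix $\alpha$ and a time $T\ge1$, and put $\Gamma:=1+T/\alpha$ and $\kappa:=T\Gamma$. In this appendix all constants may depend on $\alpha$ and $T$. None depends on $n$, $f$, $g$ or $\cH$.

Call $g$ \emph{$(k,\delta)$--admissible} if it satisfies conditions (i) and (ii) of the theorem and $T_k\ge T$. For such $g$, \eqref{eq:basic} and \eqref{eq:epsk} give
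\begin{equation}\label{eq:small}
\int_0^T(e_f+e_g)\le\big(2\delta+C(\alpha k)^{-c}\big)\,n .
\end{equation}
This is the only use of the entropy condition: the optimal estimators for $f$ and $g$ are close to the same polynomial, each under its own law.

Norms of functions of $\theta_t$ are taken under $f$ unless stated otherwise. For polynomials of degree at most $k$ they are the same under $g$. Let $\mathrm{Lip}(t,L)$ be the class of smooth $L$--Lipschitz maps $F:\R^n\to\cH$ with $\|F(\theta_t)\|\le L\sqrt n$. These maps satisfy $|\nabla F|^2\le L^2n$.

\subsection{Stochastic integrands under $f$}

\begin{proposition}[Regularity of the integrand]\label{prop:reg}
Let $0<t\le T$ and $F\in\mathrm{Lip}(t,L)$. Under $f$,
\[
F(\theta_t)=\E F(\theta_t)+\int_0^tN_s(\theta_s)\,dB_s,
\]
where $N_s$ takes values in the linear maps from $\R^n$ to $\cH$. It is smooth, satisfies $|N_s|_{\op}\le L\Gamma$, and is $2L\Gamma^{3/2}(t-s)^{-1/2}$--Lipschitz in the Hilbert--Schmidt norm.
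\end{proposition}

\begin{proof}
It\^o's formula gives the representation with $N_s(\theta)=\nabla_\theta\E[F(\theta_t)\,|\,\theta_s=\theta]$. Let $Y$ have the law of $\theta_t$ given $\theta_s=\theta$. By Bayes' rule these laws form an exponential family in $\theta$ with statistic $Y/(t-s)$. Writing $\bar Y$ and $\bar F$ for the centered versions of $Y$ and $F(Y)$, we get
\[
N_s=\frac{\E[\bar F\bar Y^{\top}]}{t-s},\qquad\partial_vN_s=\frac{\E[\bar F\bar Y^{\top}\langle v,\bar Y\rangle]}{(t-s)^2}.
\]
By Facts~\ref{fact:poinc} and~\ref{fact:channel}, $Y$ has Poincar\'e constant at most
\[
\rho:=\frac{(t-s)^2}{s+\alpha}+(t-s)\le(t-s)\Gamma .
\]
So $\Cov(Y)\le\rho I$ and $\Cov(F(Y))\le L^2\rho I$, which gives the first bound.

For a matrix $A$ with $|A|=1$, the function $\langle\bar F,A\bar Y\rangle$ has gradient $(\nabla F)^{\top}A\bar Y+A^{\top}\bar F$, whose $L^2$ norm is at most $2L\sqrt\rho$. Its standard deviation is thus at most $2L\rho$. The Cauchy--Schwarz inequality gives $|\partial_vN_s|\le2L\rho^{3/2}/(t-s)^2$ for unit vectors $v$.
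\end{proof}

\subsection{Approximation by polynomial multipliers}

Fact~\ref{fact:jack} approximates $N_s$ by a matrix polynomial of norm $O(\sqrt n)$. It gives no control of operator norms, so the product of this polynomial with a vector of norm $\sqrt n$ could have norm of order $n$. We need that product to have norm $O(\sqrt n)$.

\begin{proposition}[Polynomial multipliers]\label{prop:mult}
Given $L,\eta,\tau>0$ and an integer $d'$, there are $d$ and $C_0$ with the following property. Let $s\in[\tau,T]$, and let $N\in\mathrm{Lip}(s,L)$ take values in the linear maps from $\R^n$ to $\cH$, with $|N|_{\op}\le L$. Then there is a matrix polynomial $\tilde N$ of degree at most $d$ such that
\begin{itemize}
\item[(a)] $\|N(\theta_s)-\tilde N(\theta_s)\|\le\eta\sqrt n$, and
\item[(b)] $\|\tilde N(\theta_s)^{\top}U(\theta_t)\|\le C_0\|U(\theta_t)\|$ for all $t\in[s,T]$ and all $\cH$--valued polynomials $U$ of degree at most $d'$.
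\end{itemize}
\end{proposition}

\begin{proof}
Write $Y=\theta_s$. Choose $d$ with $\kappa L^2/(d+1)\le(\eta/3)^2$. By Fact~\ref{fact:jack}, the projection $P$ of $N$ onto the polynomials of degree at most $d$ has $\|N-P\|\le\eta\sqrt n/3$ and $\|P\|\le L\sqrt n$.

\emph{Step 1: replacing $N$ by a Gaussian average of a bounded function.} Let $\sigma\ge1$ and $Y'=Y+\sqrt\sigma Z$. Regard $G_\sigma$ as a contraction from $L^2(Y')$ to $L^2(Y)$. Its adjoint is $QF=\E[F(Y)\,|\,Y']$, and $K:=G_\sigma Q$ is self--adjoint with $0\le K\le I$. For an integer $r\ge1$ put
\[
H:=Q\sum_{i=0}^{r-1}(I-K)^iN,\qquad\mbox{so that}\qquad N-G_\sigma H=(I-K)^rN .
\]
Both $Q$ and $K$ are averaging operators, so $|H|_{\op}\le2^rL$ pointwise. Since $(1-(1-\lambda)^r)^2/\lambda\le r$ on $(0,1]$, the spectral theorem gives
\begin{equation}\label{eq:H}
\|H(Y')\|^2\le rL^2n .
\end{equation}
The operator $G_\sigma$ is invertible on polynomials, so $P=G_\sigma H_0$ for a polynomial $H_0$. By \eqref{eq:herm} and \eqref{eq:bern},
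\[
\|H_0(Y')\|^2=\sum_m\frac{\sigma^m}{m!}\|\nabla^mP(Y)\|^2\le(1+\sigma/\tau)^dL^2n .
\]
The squared operator norm of $(I-K)^rG_\sigma$ is at most $\max_{\lambda\in[0,1]}\lambda(1-\lambda)^{2r}\le1/r$. With
\[
r:=\big\lceil(3L/\eta)^2(1+\sigma/\tau)^d\big\rceil
\]
we therefore have $\|N-G_\sigma H\|\le\|N-P\|+\|(I-K)^rG_\sigma H_0\|\le2\eta\sqrt n/3$.

\emph{Step 2: truncation.} Let $\tilde N$ be the polynomial of degree at most $d$ with
\begin{equation}\label{eq:appell}
\E\nabla^m\tilde N(Y)=\E\nabla^mG_\sigma H(Y),\qquad0\le m\le d .
\end{equation}
These equations are triangular and have a unique solution. (This is an expansion in Appell polynomials; compare their use in \cite{BaK}.) By \eqref{eq:iter}, \eqref{eq:herm} and \eqref{eq:H},
\[
\|G_\sigma H-\tilde N\|^2\le\kappa^{d+1}\|\nabla^{d+1}G_\sigma H\|^2\le(d+1)!\,(\kappa/\sigma)^{d+1}\,rL^2n .
\]
Since $r=O(\sigma^d)$, we can fix $\sigma$ so that the right side is at most $\eta^2n/9$. This proves (a).

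\emph{Step 3: operator norms of the coefficients.} From now on, $C$ may depend on $L,\eta,\tau,d'$. For an operator--valued function $S$, let $\nabla_+S$ be the block column and $\nabla_-S$ the block row formed by $\partial_1S,\dots,\partial_nS$. Suppose $|S|_{\op}\le b$ pointwise. Applying \eqref{eq:herm} to $Sw$ for a fixed vector $w$ gives $|\nabla_+G_\rho S|_{\op}\le b/\sqrt\rho$. By transposition the same bound holds for $\nabla_-$. Write $G_\sigma=(G_{\sigma/m})^m$, apply these bounds $m=i+l$ times, and use \eqref{eq:appell}. For $S:=\tilde N^{\top}$ we obtain
\[
|\E\nabla_-^l\nabla_+^iS(Y)|_{\op}\le C\qquad\mbox{for all }i,l\ge0,
\]
the left side being zero when $i+l>d$.

Put $S_i:=\nabla_+^iS$. For a unit vector $w$, the mean of $\nabla^l(S_i^{\top}w)$ is $(\E\nabla_-^lS_i)^{\top}w$. So \eqref{eq:iter} gives $\|S_i(Y)^{\top}w\|\le C$. By duality, every square--integrable vector $\xi$ in $\cH$ satisfies
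\begin{equation}\label{eq:dual}
|\E[S_i(Y)\xi]|\le C\|\xi\| .
\end{equation}

\emph{Step 4: the product.} Both $\theta_s$ and $\theta_t$ are linear functions, of norm at most $T+1$, of the $\alpha$--strongly log--concave vector $\zeta=(X,Z_1,Z_2)$:
\[
\theta_s=sX+\sqrt sZ_1,\qquad\theta_t=tX+\sqrt sZ_1+\sqrt{t-s}\,Z_2 .
\]
Apply \eqref{eq:iter} in the variable $\zeta$ to the polynomial $S(\theta_s)U(\theta_t)$, whose degree is at most $d+d'$. By Leibniz's rule, its $m$th derivative is a sum of $2^m$ terms. Up to a permutation of indices and a fixed linear map of norm at most $(T+1)^m$, each term is an array
\[
\big(S_i(\theta_s)\,\partial_{j_1}\cdots\partial_{j_{m-i}}U(\theta_t)\big)_{j_1,\dots,j_{m-i}} .
\]
Apply \eqref{eq:dual} to each entry and sum the squares. The mean of the array has norm at most $C\|\nabla^{m-i}U(\theta_t)\|$, which is at most $C\|U(\theta_t)\|$ by \eqref{eq:bern}. This proves (b).
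\end{proof}

\subsection{Transfer of stochastic integrals from $f$ to $g$}

\begin{proposition}[Transfer]\label{prop:transfer}
Let $t\le T$, $d\ge1$ and $k\ge2d$, and let $g$ be $k$--consistent with $f$. Let $U$ and $\tilde N_s$, $0\le s\le t$, be polynomials of degree at most $d$, the coefficients of $\tilde N_s$ being bounded measurable functions of $s$. Put
\[
\mathcal R_f:=\E_f\Big|U(\theta_t)-\E_fU(\theta_t)-\int_0^t\tilde N_s(\theta_s)\,dB_s\Big|^2,
\]
and define $\mathcal R_g$ in the same way with the innovation of $g$. Then
\[
|\mathcal R_g-\mathcal R_f|^2\le8\int_0^t\|\tilde N_s(\theta_s)^{\top}U(\theta_t)\|^2ds\ \int_0^t(e_f+e_g).
\]
\end{proposition}

\begin{proof}
Expand the square. The variance of $U(\theta_t)$ is the same under $f$ and $g$. By It\^o's isometry, so is the second moment of the integral. Under either law $dB_s=dW_s+(X-a_s(\theta_s))\,ds$, so the cross term is $-2$ times
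\[
\E\Big\langle U,\int_0^t\tilde N_s\big(dW_s+(X-P_s(\theta_s))\,ds\big)\Big\rangle
+\int_0^t\E\big\langle\tilde N_s^{\top}U,\ P_s(\theta_s)-a_s(\theta_s)\big\rangle\,ds .
\]
The first expression is the expectation of a fixed polynomial in $X$ of degree at most $2d+k\le2k$. It is therefore the same under both laws. Apply the Cauchy--Schwarz inequality to the second expression under each law. The norm $\|\tilde N_s^{\top}U\|$ is the same under both, since $4d\le2k$.
\end{proof}

\subsection{Comparison of the chaos expansions}

For a square--integrable functional $\xi$ of the process $\theta$ under $g$, let $\Pi_j^g\xi$ be the component of $\E_g[\xi\,|\,B]$ in the $j$th Wiener chaos \cite{Nu}. Define $\Pi_j^f$ likewise. We regard both as functions on the same Wiener space. These maps are contractions. For $j\ge1$ and integrands adapted to $\theta$, It\^o's isometry gives, under either law,
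\begin{equation}\label{eq:chaos}
\Pi_j\int_0^tN_s\,dB_s=\int_0^t(\Pi_{j-1}N_s)\,dB_s .
\end{equation}
For a polynomial $U$ of degree at most $k$, evaluated at $\theta_t$, put $\Delta_jU:=\Pi_j^gU-\Pi_j^fU$. Then $\|\Delta_jU\|\le2\|U\|$.

\begin{proposition}[The chaos components agree]\label{prop:chaos}
Given integers $j,d\ge0$ and $L,\eta,\tau>0$, there are $k\ge d$ and $\delta>0$ with the following property. If $g$ is $(k,\delta)$--admissible, $t\in[\tau,T]$, $F\in\mathrm{Lip}(t,L)$, and $U$ is a polynomial of degree at most $d$, then
\[
\|\Delta_jU(\theta_t)\|\le2\|U(\theta_t)-F(\theta_t)\|+\eta\sqrt n .
\]
\end{proposition}

\begin{proof}
We use induction on $j$. For $j=0$ the left side vanishes. Let $j\ge1$. It is enough to prove the bound with $12\eta$ in place of $\eta$.

By Fact~\ref{fact:jack}, there is a polynomial $U_0$ of degree at most $d'=d'(L,\eta)$ with $\|U_0-F\|\le\eta\sqrt n$ and $\|U_0\|\le L\sqrt n$. Let $N_s$ be the integrand of $F$ given by Proposition~\ref{prop:reg}. Choose $\tau'>0$ with $2\tau'L^2\Gamma^2\le\eta^2$. For $s\in[\tau',t-\tau']$ we have $N_s\in\mathrm{Lip}(s,L')$ and $|N_s|_{\op}\le L'$, where $L'=L'(L,\tau')$.

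For these $s$, let $\tilde N_s$ be given by Proposition~\ref{prop:mult} with parameters $L'$, $\eta/\sqrt T$, $\tau'$, $d'$. Denote the resulting degree by $d''$. For other $s$ put $\tilde N_s=0$. The construction is explicit, and its coefficients are bounded and measurable in $s$. For the pair $(U_0,\tilde N)$,
\[
\sqrt{\mathcal R_f}\le\|U_0-F\|+\Big(\int_0^t\|N_s-\tilde N_s\|^2ds\Big)^{1/2}\le3\eta\sqrt n,
\qquad
\int_0^t\|\tilde N_s^{\top}U_0\|^2ds\le TC_0^2L^2n .
\]
The numbers $d',d'',C_0$ have been fixed without reference to $k$ and $\delta$. So Proposition~\ref{prop:transfer} and \eqref{eq:small} give $\sqrt{\mathcal R_g}\le4\eta\sqrt n$ when $k$ is large and $\delta$ is small.

Increase $k$ and decrease $\delta$ so that the induction hypothesis holds with parameters $j-1$, $d''$, $L'$, $\eta/\sqrt T$, $\tau'$. Applied to $N_s$ and $\tilde N_s$, it gives $\|\Delta_{j-1}\tilde N_s\|\le3\eta\sqrt{n/T}$. By \eqref{eq:chaos},
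\[
\|\Delta_jU_0\|\le\sqrt{\mathcal R_f}+\sqrt{\mathcal R_g}+\Big(\int_0^t\|\Delta_{j-1}\tilde N_s\|^2ds\Big)^{1/2}\le10\eta\sqrt n .
\]
Finally, $\|\Delta_jU\|\le2\|U-U_0\|+\|\Delta_jU_0\|\le2\|U-F\|+12\eta\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Choose $T\ge\max(1,16/\epsilon)$. Under $f$, the process $\theta$ solves
\[
d\theta_s=a_s^f(\theta_s)\,ds+dB_s,\qquad\theta_0=0 .
\]
The drift is $(s+\alpha)^{-1}$--Lipschitz, so $\theta_T=\Phi(B)$ for a functional $\Phi$. As in the construction of the Brownian transport map \cite{MS}, Gronwall's inequality bounds the operator norm of the Malliavin derivative $D_s\Phi$ by $(T+\alpha)/(s+\alpha)$. The chaos components $\Phi_j$ of $\Phi$ therefore satisfy \cite{Nu}
\begin{equation}\label{eq:tail}
\sum_jj\|\Phi_j\|^2=\int_0^T\|D_s\Phi\|^2ds\le\frac{n(T+\alpha)^2}{\alpha}.
\end{equation}

Let $\theta'$ be the process under $g$ and let $B$ be its innovation. Put $\xi:=\Phi(B)-\theta_T'$. The two vectors in this difference have the same second moment $n(T^2+T)$, so $\|\xi\|^2=2\E\langle\Phi,\xi\rangle$. Fix an integer $m$ and $\eta>0$. Apply Proposition~\ref{prop:chaos} for $j=0,\dots,m$, with $t=T$ and with $U=F$ the identity map. For suitable $k$ and $\delta$, and with $\Phi_{>m}:=\sum_{j>m}\Phi_j$, we get
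\[
\|\xi\|^2\le2(m+1)\eta\sqrt n\,\|\Phi\|+2\|\Phi_{>m}\|\,\|\xi\| .
\]
By \eqref{eq:tail} it follows that
\[
\|\xi\|^2\le4(m+1)(T+1)\eta n+\frac{4n(T+\alpha)^2}{\alpha m}.
\]
Choose $m$, and then $\eta$, so that the right side is at most $\epsilon T^2n/4$. The vectors $\Phi(B)/T$ and $\theta'_T/T$ have pdfs $f_T$ and $g_T$. Hence
\[
W_2(f,g)\le2\sqrt{n/T}+\|\xi\|/T\le\sqrt{\epsilon n}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{app:all}

Let $X\sim f$ and $0<a\le\eta\le1$. Let $f_0=e^{-V}$ be the pdf of $Y=X+\sqrt\eta Z$. Then $0\le\nabla^2V\le I/\eta$, and by Proposition~\ref{prop:noise},
\[
W_2^2(f,f_0)\le\eta n,\qquad0\le h(f_0)-h(f)\le Cn\eta^c .
\]
Let $f_1\propto f_0e^{-a|x|^2/2}$. Jensen's inequality gives $D(f_1\|f_0)\le a\E|Y|^2/2\le an$.

We compare $f_0$ and $f_1$ by combining the Brenier map with the Poincar\'e inequality, in the manner of \cite{EK}. Let $\Psi$ be the map of Fact~\ref{fact:ot}, and put $\Lambda=(a\eta)^{-1/2}\ge1$. Since $\lambda-1-\ln\lambda\ge(\lambda-1)^2/(2\Lambda)$ on $(0,\Lambda]$,
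\[
\|\nabla\Psi(Y)-I\|^2\le2\Lambda an=2n\sqrt{a/\eta}.
\]
Let $\mu=\E\Psi(Y)$. Fact~\ref{fact:kls} gives $\|\Psi(Y)-\mu-Y\|\le\rho\sqrt n$ with $\rho=C(a/\eta)^{1/4}$. The Gaussian factor does not increase the second moment, so
\[
|\mu|^2\le\|Y\|^2-\|\Psi(Y)-\mu\|^2\le2\rho\sqrt n\,\|Y\|\le3\rho n .
\]
Thus $W_2^2(f_0,f_1)\le(\rho^2+3\rho)n$. Also,
\[
h(f_1)-h(f_0)=\E_{f_1}V-\E_{f_0}V-D(f_1\|f_0),
\]
which is controlled by \eqref{eq:taylor} with $\beta=1/\eta$. By choosing first $\eta$ and then $a$, in terms of $\epsilon$ alone, we obtain $W_2^2(f,f_1)\le\epsilon n/4$ and $|h(f_1)-h(f)|\le\epsilon n/2$.

The Hessian of $-\ln f_1$ lies between $aI$ and $(2/\eta)I$. By the Cram\'er--Rao and Poincar\'e inequalities, the covariance of $f_1$ lies between $(\eta/2)I$ and $I/a$. The isotropic affine image of $f_1$ therefore belongs to $\cF_n(a\eta/2)$. Apply Theorem~\ref{thm:rate} and Corollary~\ref{cor:conv} to it, and map its maxent pdf back. This preserves polynomial degrees and entropy differences, and multiplies $W_2^2$ by at most $1/a$. For $k$ large in terms of $\epsilon$, the resulting pdf $\pi$ has $W_2^2(f_1,\pi)\le\epsilon n/4$ and $0\le h(\pi)-h(f_1)\le\epsilon n/2$. The triangle inequality completes the proof.\hfill$\square$

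\section{Proofs of Propositions~\ref{prop:sharp} and~\ref{prop:counter}}\label{app:ex}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
By taking products it is enough to treat $n=1$. Let $m=2k+2$, and let $v$ be the real even function whose Fourier transform is
\[
\hat v(\omega)=m\,\frac{\tanh^m\omega}{\cosh^2\omega}.
\]
(The map $\tanh$ is also the basic tool in \cite{BK}.) The moments of $v$ of degree at most $2k$ vanish. On the lines $\omega=y\pm i\pi/8$ we have $|\tanh\omega|^2\le1-c/\cosh2y$ and $|\cosh\omega|^{-2}\le2/\cosh2y$. The integral of $|\hat v|$ along these lines is thus bounded uniformly in $m$, and shifting the contour gives $|v(x)|\le Ce^{-\pi|x|/8}$. Since $\int_0^{\ln m}\hat v\ge c$,
\begin{equation}\label{eq:kink}
\int|x|\,v(x)\,dx=-\frac1\pi\int\frac{\hat v(\omega)}{\omega^2}\,d\omega\le-\frac c{\ln^2k}.
\end{equation}

Let $M=12\sqrt k$ and $f\propto\exp\{-x^2/2-M\max(x,0)\}$. Then $J(f)=1+Mf(0)\le1+M$. Put $u_0(x)=v(6Mx)$. Then $|u_0(x)|\le Ce^{-2M|x|}$, and so $|u_0|\le Cf$ on $[-M,M]$.

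We cut off the tails of $u_0$ and restore its moments on $A=[-\sqrt k,0]$. Let $p$ have degree at most $2k$. For $|x|\ge M$, Chebyshev's growth bound gives
\[
|p(x)|\le(6|x|/\sqrt k)^{2k}\max_A|p|\le e^{M|x|}\max_A|p| .
\]
Markov's polynomial inequality gives $\max_A|p|\le Ck^2\int_A|p|$. Hence
\[
\Big|\int_{|x|>M}u_0p\,\Big|\le Ck^2e^{-144k}\int_A|p| .
\]
By the Hahn--Banach theorem, there is a function $r$ supported on $A$, with $|r|\le Ck^2e^{-144k}$, such that $u:=u_0{\bf 1}_{[-M,M]}+r$ has vanishing moments up to degree $2k$. We have $|u|\le Cf$ and $\int u^2/f\le C\int|u|\le C/M$. For large $k$, \eqref{eq:kink} gives
\[
\int u\ln f=-\frac M2\int|x|\,u\ge\frac c{M\ln^2k}.
\]
For small $\lambda>0$, the function $g=f-\lambda u$ is a $k$--consistent pdf, and
\[
h(g)-h(f)=\lambda\int u\ln f-D(g\|f)\ge\frac{c\lambda}{M\ln^2k}-\frac{C\lambda^2}M .
\]
Take $\lambda$ to be a small multiple of $1/\ln^2k$. The gap is then at least $c/(M\ln^4k)$, and $1/M\ge(J(f)-1)/(144k)$.

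For $f=e^{-|x|}/2$, the same computation applies with $u(x)=v(6x)$, and no truncation is needed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Take a $4$--regular graph of girth greater than $2k$, with $n$ edges and $n/2$ vertices. Attach to the vertices independent uniform variables $u_a\in[0,1]$, each obtained by applying the Gaussian distribution function to a standard Gaussian. For an edge $e=\{a,b\}$ put
\[
X_e=\cos\big(2\pi(u_a-u_b)\big)+sZ_e ,
\]
where $0<s\le1$ is a constant to be fixed. Let $f$ be the pdf of $X$. It is a $C$--Lipschitz image of a standard Gaussian, and $J(f)\le n/s^2$.

Any $2k$ edges form a forest, so the corresponding coordinates are independent. Hence $\Cov(X)=(1/2+s^2)I$, and the product $g$ of the marginals of $f$ is $k$--consistent with $f$. We have $h(g)\ge n\,h(\cos2\pi u_a)\ge-Cn$.

Let $\hat u$ be obtained by rounding each $u_a$ down to a multiple of $s$. Given $\hat u$, each $X_e$ has variance at most $Cs^2$. The vector $\hat u$ takes at most $(2/s)^{n/2}$ values. Therefore
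\[
h(f)\le\frac n2\ln\frac2s+n\ln(Cs)\le\frac n2\ln s+Cn .
\]
A sufficiently small universal $s$ gives $h(g)\ge h(f)+n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{IM} P.~Ishwar and P.~Moulin, ``On the existence and characterization of the maxent distribution under general moment inequality constraints,'' \emph{IEEE Trans. Inform. Theory}, vol.~51, 2005.

\bibitem{MP} L.~R. Mead and N.~Papanicolaou, ``Maximum entropy in the problem of moments,'' \emph{J. Math. Phys.}, vol.~25, 1984.

\bibitem{BL} J.~M. Borwein and A.~S. Lewis, ``Convergence of best entropy estimates,'' \emph{SIAM J. Optim.}, vol.~1, 1991.

\bibitem{BS} A.~R. Barron and C.-H. Sheu, ``Approximation of density functions by sequences of exponential families,'' \emph{Ann. Statist.}, vol.~19, 1991.

\bibitem{BM} S.~Bobkov and M.~Madiman, ``The entropy per coordinate of a random vector is highly constrained under convexity conditions,'' \emph{IEEE Trans. Inform. Theory}, vol.~57, 2011.

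\bibitem{KL} B.~Klartag and J.~Lehec, ``Affirmative resolution of Bourgain's slicing problem using Guan's bound,'' \emph{Geom. Funct. Anal.}, vol.~35, 2025.

\bibitem{Or} D.~S. Ornstein, \emph{Ergodic Theory, Randomness, and Dynamical Systems}. Yale University Press, 1974.

\bibitem{AC} W.~Alghamdi and F.~P. Calmon, ``Measuring information from moments,'' arXiv:2109.00649.

\bibitem{GSV} D.~Guo, S.~Shamai, and S.~Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inform. Theory}, vol.~51, 2005.

\bibitem{Jack} ``Gaussian-rate polynomial approximation for strongly log-concave measures,'' arXiv:2612.44755.

\bibitem{Score} ``Learning a distribution can be exponentially easier than learning its score,'' arXiv:2612.27425, Theorem~40.

\bibitem{SW} A.~Saumard and J.~A. Wellner, ``Log-concavity and strong log-concavity: a review,'' \emph{Statist. Surv.}, vol.~8, 2014.

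\bibitem{Nu} D.~Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd~ed. Springer, 2006.

\bibitem{El} R.~Eldan, ``Thin shell implies spectral gap up to polylog via a stochastic localization scheme,'' \emph{Geom. Funct. Anal.}, vol.~23, 2013.

\bibitem{LS} R.~S. Liptser and A.~N. Shiryaev, \emph{Statistics of Random Processes I}, 2nd~ed. Springer, 2001.

\bibitem{BKL} P.~Bizeul, B.~Klartag, and J.~Lehec, ``Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture,'' arXiv:2610.05474.

\bibitem{BaK} K.~Balasubramanian and S.~Kasiviswanathan, ``A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures,'' arXiv:2610.07728.

\bibitem{BN} K.~Ball and V.~H. Nguyen, ``Entropy jumps for isotropic log-concave random vectors and spectral gap,'' \emph{Studia Math.}, vol.~213, 2012.

\bibitem{Ca} L.~A. Caffarelli, ``Monotonicity properties of optimal transportation and the FKG and related inequalities,'' \emph{Comm. Math. Phys.}, vol.~214, 2000.

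\bibitem{Co} D.~Cordero-Erausquin, ``Some applications of mass transport to Gaussian-type inequalities,'' \emph{Arch. Ration. Mech. Anal.}, vol.~161, 2002.

\bibitem{CZ} T.~M. Cover and Z.~Zhang, ``On the maximum entropy of the sum of two dependent random variables,'' \emph{IEEE Trans. Inform. Theory}, vol.~40, 1994.

\bibitem{MS} D.~Mikulincer and Y.~Shenfeld, ``The Brownian transport map,'' \emph{Probab. Theory Related Fields}, vol.~190, 2024.

\bibitem{EK} R.~Eldan and B.~Klartag, ``Dimensionality and the stability of the Brunn--Minkowski inequality,'' \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}, vol.~13, 2014.

\bibitem{BK} P.~Bizeul and B.~Klartag, ``Polynomial approximation in $L^2$ of the double exponential via complex analysis,'' arXiv:2502.07448.

\end{thebibliography}
\end{document}
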